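\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Oo}{\mathcal O}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Bounded Cartier indices of minimal models in codimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Cartier indices of all $\Qq$-Cartier Weil divisors on all crepant models of a projective klt pair with rational boundary are uniformly bounded in codimension five. No bigness assumption is needed. In particular, in dimension $\leq 5$, one integer clears the Cartier indices on all minimal models of the pair.
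\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are complex, and all boundaries have rational coefficients.

Liu and Xu \cite{LX25} constructed good minimal models in dimension $\leq 5$ when $\kappa\geq 0$ and $\nu\leq 1$, and a proof of the abundance conjecture in every dimension has since appeared \cite{Ope26}. Good minimal models are not unique, and the following question about them remains open.

\begin{conj}[Finiteness of minimal models, cf. \cite{Kaw97,Tot10}]\label{conj}
A projective klt pair has finitely many minimal models up to isomorphism.
\end{conj}

A pair may have infinitely many marked minimal models. Conjecture \ref{conj} predicts that their singularities nevertheless stay bounded. In particular, the Cartier indices of Weil divisors on them should be bounded.

For terminal threefolds this holds because flops preserve analytic singularities \cite{Kol89}. That argument fails in dimension $4$, where an example of Matsuki shows that a flop can turn a smooth variety into one with a quotient singularity (see \cite[Section 4]{Kaw02}). When the boundary or the log canonical divisor is big, there are finitely many minimal models \cite{BCHM10}, and Cartier indices are bounded along every MMP \cite{HQZ25}. The latter bound is the starting point of the termination theorem in \cite{Has26}. For rationally connected Calabi--Yau pairs, the cone conjecture follows from the existence of good minimal models \cite{XuF26}. These results do not apply to a general Calabi--Yau fourfold or fivefold.

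\medskip

\noindent\textbf{Main theorems.} We prove the predicted bound up to dimension five.

\begin{thm}\label{thm: dim5}
Let $(X,B)$ be a projective klt pair of dimension $\leq 5$. There is a positive integer $N$ such that $ND$ is Cartier for every $\Qq$-Cartier Weil divisor $D$ on every minimal model of $(X,B)$.
\end{thm}

This is a consequence of a statement that holds in every dimension and for all crepant models.

\begin{thm}\label{thm: main}
Let $(X,B)$ be a projective klt pair. There is a positive integer $N$ with the following property. Let $(X',B')$ be a projective klt pair crepant to $(X,B)$, and let $D$ be a $\Qq$-Cartier Weil divisor on $X'$. Then $ND$ is Cartier outside a closed subset of codimension $\geq 6$.
\end{thm}

If one of the models is smooth, the bound for terminal models is explicit and topological.

\begin{thm}\label{thm: smooth}
Let $X$ be a smooth projective variety and $Y$ a projective terminal variety crepant to $X$. At any point of $Y$ of codimension $\leq 5$, every $\Qq$-Cartier Weil divisor has Cartier index at most $2b_4(X)+1$.
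\end{thm}

As an application, volumes and Zariski decompositions of big divisors on a Calabi--Yau pair of dimension $\leq 5$ have bounded denominators (Corollary \ref{cor: CY}).

The proof has three ingredients.
\begin{itemize}
\item[(i)] Free rational curves in the smooth locus of a klt Fano variety \cite{XuZ26}. We use them to move holomorphic discs off a klt singularity.
\item[(ii)] A degeneration of annuli to pairs of discs. It shows that a point of large Cartier index carries many divisors of small log discrepancy.
\item[(iii)] A bound for the number of such divisors on all crepant models. This adapts the difficulty functions of \cite{Sho85,AHK07}, with intersection cohomology supplying the required positivity.
\end{itemize}

We do not use the abundance conjecture. Our results fall short of Conjecture \ref{conj}, and we obtain no bound in codimension $\geq 6$; see Remark \ref{rem: six}.

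\section{Preliminaries}

Our terminology follows \cite{KM98,BCHM10}.

\subsection{Pairs and valuations}

Boundaries are effective, and $a(E,X,B)$ denotes the log discrepancy. Two birational projective pairs are \emph{crepant} if all their log discrepancies agree. A klt pair is \emph{terminal} if $a(E,X,B)>1$ for all exceptional $E$.

An \emph{integral valuation} is $v=k\ord_E$, where $E$ is a prime divisor over $X$ and $k\in\Zz_{\geq 0}$. We put $A_{X,B}(v)=k\,a(E,X,B)$ and $A_X=A_{X,0}$. If $D$ is a $\Qq$-Cartier Weil divisor, the class of $v(D)$ in $\Qq/\Zz$ depends only on the linear equivalence class of $D$. We have
\begin{equation}\label{eq: cong}
A_X(v)\equiv -v(K_X)\pmod \Zz.
\end{equation}
Monomial valuations with non-negative integer weights are integral.

\begin{lem}\label{lem: descent}
Let $f:(X'',B'')\to (X',B')$ be a projective birational morphism of klt pairs with $K_{X''}+B''=f^*(K_{X'}+B')$. If $D$ is $\Qq$-Cartier and $f^*D$ is Cartier, then $D$ is Cartier.
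\end{lem}
\begin{proof}
By the relative base point free theorem, $mf^*D$ and $(m+1)f^*D$ are pullbacks of Cartier divisors for $m\gg0$.
\end{proof}

\begin{lem}\label{lem: slice}
Let $(Y,B)$ be a projective $\Qq$-factorial klt pair, $T\subset Y$ a subvariety of codimension $d$, and $D$ a Weil divisor. Let $H$ be a general complete intersection of dimension $d$, and let $x\in H\cap T$.
\begin{enumerate}
\item The Cartier index of $D|_H$ at $x$ equals that of $D$ at the generic point of $T$.
\item For every integral valuation $v$ over $H$, there is an integral valuation $v'$ over $Y$ with $A_{Y,B}(v')\leq A_H(v)$ and $v'(D)\equiv v(D|_H)\pmod\Zz$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), note that $\Oo_Y(kD)|_H=\Oo_H(kD|_H)$ for any given finite set of $k$. For (2), take a log resolution of $Y$ with exceptional divisors $E_j$. It restricts to a log resolution $\tilde H$ of $H$. Let $v'$ be the monomial valuation with weights $v(E_j|_{\tilde H})$ along the stratum containing the center of $v$. Then $A_{Y,B}(v')\leq A_Y(v')\leq A_H(v)$. The congruence holds because the fractional part of the pullback of $D$ is supported on the $E_j$.
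\end{proof}

\subsection{Newton's method}\label{ss: newton}

We use Tougeron's implicit function theorem \cite{Tou72} in the following form. Let $V\subset\Cc^N$ be a variety of codimension $c$. Choose $f=(f_1,\dots,f_c)$ in its ideal $I_V$, a maximal minor $\delta$ of $Df$, and a polynomial $h$ with $hI_V\subset(f)$. Put $\kappa=\delta h$. We can make $\kappa$ nonzero at any given smooth point. Points with $f=0$ and $\kappa\neq0$ belong to $V^{\reg}$.

The adjugate matrix gives a polynomial matrix $M$ with $Df\cdot M=\kappa\cdot\mathrm{Id}$. Taylor's formula reads
\[
f\bigl(z+\kappa(z)^2M(z)u\bigr)=f(z)+\kappa(z)^3\bigl(u+Q(z,u)\bigr),
\]
where $Q$ has order $\geq2$ in $u$. For $z$ bounded and $e$ small, the equation $u+Q(z,u)=-e$ has a unique small solution $u(z,e)$. It is holomorphic, and $u(z,0)=0$. Thus, if $f(z)=\kappa(z)^3e$, the point
\begin{equation}\label{eq: newton}
z^*=z+\kappa(z)^2M(z)u(z,e)
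\end{equation}
satisfies $f(z^*)=0$ and $\kappa(z^*)=\kappa(z)(1+O(e))$. In particular, $z^*\in V^{\reg}$ if $\kappa(z)\ne0$, and $z^*=z$ if $\kappa(z)=0$.

\subsection{Degeneration to a cone}\label{ss: cone}

Let $o$ be a singular point of an affine klt variety $V$, and let $g$ be an automorphism of finite order fixing $o$. There is a $g$-invariant Koll\'ar component $S$ over $o$ (\cite[Lemma 1]{XuC14}, \cite[Lemma 2.13]{LX20}). The extended Rees algebra of $\ord_S$ defines a flat family $\tau:\mathcal V\to\Cc$. Its nonzero fibers are isomorphic to $V$, and its central fiber $V_0$ is a klt cone over $S$ \cite[Section 2.4]{LX20}.

Choose an embedding $\mathcal V\subset\Cc^N\times\Cc$ whose coordinates $z_1,\dots,z_N$ are $g$-eigenfunctions of weights $w_i>0$, with $\tau$ of weight $-1$. We write $\theta\cdot z=(\theta^{w_i}z_i)$. The projection to $V$ is
\[
\mu:\mathcal V\to V,\qquad \mu(z,\tau)=\tau\cdot z .
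\]

\begin{thm}[{\cite[Theorem 1.1]{XuZ26}}]\label{thm: free}
Every klt Fano variety contains a free rational curve in its smooth locus.
\end{thm}

\section{Smoothable discs}

\begin{defn}
Let $V$ be an affine variety. A holomorphic map $\gamma$ from a domain in $\Cc$ to $V$ is \emph{admissible} if its image is not contained in $\Sing V$. It is \emph{smoothable at} $t_0$ if, on some disc around $t_0$, it is a uniform limit of holomorphic maps to $V^{\reg}$. It is \emph{smoothable} if this holds at every point.
\end{defn}

\begin{lem}\label{lem: glue}
Let $\gamma$ be admissible and smoothable near a compact disc or annulus $A$. Then, on a neighborhood of $A$, it is a uniform limit of holomorphic maps to $V^{\reg}$. Consequently, a uniform limit of admissible smoothable maps is smoothable.
\end{lem}
\begin{proof}
Choose $f,\kappa$ as in Section \ref{ss: newton} with $\kappa\circ\gamma\not\equiv0$. Enlarge $A$ so that $\kappa\circ\gamma$ has no zero on $\partial A$. Take small disjoint discs $\Delta_i$ around its zeros, and maps $\gamma_{i,\nu}:\Delta_i\to V^{\reg}$ converging to $\gamma$. Let $q_\nu$ be the monic polynomial whose zeros, with multiplicities, are those of the functions $\kappa\circ\gamma_{i,\nu}$. Its degree is constant for $\nu\gg0$.

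Let $P_\nu$ be the polynomial map of degree $<3\deg q_\nu$ congruent to $\gamma_{i,\nu}-\gamma$ modulo $q_\nu^3$ on each $\Delta_i$. Hermite's integral formula gives $P_\nu\to0$. Put $\gamma_\nu=\gamma+P_\nu$. By Rouch\'e's theorem, $\kappa\circ\gamma_\nu$ has the same zeros on $A$ as $q_\nu$. Hence
\[
e_\nu=(f\circ\gamma_\nu)/(\kappa\circ\gamma_\nu)^3
\]
is holomorphic, and $e_\nu\to0$ by the maximum principle.

The maps $\gamma_\nu^*$ given by \eqref{eq: newton} converge to $\gamma$. They take values in $V^{\reg}$ away from the zeros of $q_\nu$, and agree with $\gamma_{i,\nu}$ at those zeros. The last assertion follows by a diagonal argument.
\end{proof}

\begin{lem}\label{lem: teeth}
In the setting of Section \ref{ss: cone}, there is an integer $l>0$ with the following property. Let $(z(t),\sigma(t)^l)$ be a holomorphic germ in $\mathcal V$ such that $z(0)\in V_0^{\reg}$, $\sigma(0)=0$, and $\sigma\not\equiv0$. Then $\sigma(t)^l\cdot z(t)$ is smoothable at $0$.
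\end{lem}
\begin{proof}
\noindent\textbf{Step 1.} We construct homogeneous surfaces in $V_0$.

Give $\Cc^2$ weight one, and let $P=((V_0\times\Cc^2)\setminus0)/\Cc^*$. The cone is klt and the action is free in codimension one, so $P$ is a klt Fano variety (cf. \cite{Kol04}). Take a free curve as in Theorem \ref{thm: free}. Its general deformation passes through a general point and avoids the images of $V_0\times0$ and $\Sing V_0\times\Cc^2$ \cite[II.3]{Kol96}. Let $l$ be its degree with respect to $\Oo_P(1)$.

For general $p\in V_0$, we obtain a map $F_0:\Cc^2\to V_0$ whose components are homogeneous of degrees $lw_i$, such that
\[
F_0(1,0)=p,\qquad F_0(\Cc^2\setminus0)\subset V_0^{\reg}.
\]
The pullback of the normal sequence of $V_0\subset\Cc^N$ descends to an exact sequence on $\mathbb P^1$:
\begin{equation}\label{eq: normal}
0\to\mathcal E\to\textstyle\bigoplus_i\Oo(lw_i)\to\mathcal N\to0.
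\end{equation}
By the Euler sequence, $\mathcal E\oplus\Oo(l)^2$ is an extension of the pullback of $T_P$ by $\Oo$. So $\mathcal E$ is globally generated.

\medskip

\noindent\textbf{Step 2.} We treat the case where $\sigma(t)=t$ and $z(0)=p$ is general.

We seek a formal map $F(t,y)$ to $V$ with leading terms $F_0$ and with $F(t,0)=t^l\cdot z(t)$. Suppose that $F$ meets these two conditions and that
\[
\ord f(F,1)\geq l\deg f+k
\]
for all homogeneous $f\in I_{\mathcal V}$. For $k=1$ we may take $F=F_0+t^l\cdot z(t)-t^l\cdot p$.

Send $f$ to the part of $f(F,1)$ of degree $l\deg f+k$. This map kills $\tau I_{\mathcal V}$ and is linear over $\Cc[z]$ via $F_0$. Flatness gives $I_{\mathcal V}/\tau I_{\mathcal V}=I_{V_0}$, so it defines a section of $\mathcal N(k)$. The section is divisible by $y$. Since $H^1(\mathcal E(k-1))=0$, it lifts through \eqref{eq: normal} to a tuple divisible by $y$. Subtracting this tuple from $F$ improves $k$ to $k+1$.

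This constructs $F$. Write $F=t^l\cdot z(t)+yU$ and apply Artin approximation \cite{Art68} to $U$. We may then assume that $F$ converges.

As $\epsilon\to0$, the maps $(\epsilon^{-l}\cdot F(\epsilon t,\epsilon y),\epsilon^l)$ converge to $(F_0,0)$ uniformly on the unit sphere. The limit lies in the smooth locus of $\tau$. Thus $F$ maps a punctured neighborhood of $0$ to $V^{\reg}$, and the discs $F(\cdot,y)$ with $y\neq0$ are the required approximations.

\medskip

\noindent\textbf{Step 3.} In general, $\tau$ is a submersion at $(z(0),0)$. On a small disc we can therefore perturb $z$ and $\sigma$ so that $\sigma$ has simple zeros and $z$ is general at each of them. The perturbed maps to $V$ are admissible, and they are smoothable by Step 2. Now apply Lemma \ref{lem: glue}.
\end{proof}

\begin{lem}\label{lem: chart}
Let $V$ be an affine klt variety of dimension $d$, and let $g$ be an automorphism of finite order fixing a point $o$. There are a holomorphic germ $\Psi:(\Cc^d,0)\to(V,o)$ and a diagonal matrix $g'$ of finite order such that:
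\begin{enumerate}
\item $\Psi\circ g'=g\circ\Psi$;
\item $\Psi^*$ is injective on analytic local rings;
\item for a small representative of $\Psi$, every admissible map of the form $\Psi\circ\gamma$ is smoothable.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $d$. If $o$ is a smooth point, linearize $g$. Otherwise use the notation of Section \ref{ss: cone}.

\medskip

\noindent\textbf{Step 1.} We find a singularity of dimension $d-1$.

Since $S$ is of Fano type, the holomorphic Lefschetz formula on an equivariant resolution shows that $g$ fixes a point of $S$. So $gp=\theta\cdot p$ for some $p\in V_0\setminus0$ and some root of unity $\theta$. The automorphism
\[
\hat g(z,\tau)=(\theta^{-1}\cdot gz,\theta\tau)
\]
has finite order, fixes $(p,0)$, and satisfies $\mu\hat g=g\mu$. We may assume $z_1(p)\ne0$. Let $V'$ be the component through $p$ of $V_0\cap\{z_1=z_1(p)\}$. It is $\hat g$-invariant. The map $\Cc^*\times V'\to V_0$ is \'etale, so $V'$ is klt of dimension $d-1$.

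\medskip

\noindent\textbf{Step 2.} We construct a germ $\Theta:V'\times\Cc\to V$.

Apply Section \ref{ss: newton} to $\mathcal V$, using a minor in the variables $z$. Choose $f$ and $h$ to be homogeneous eigenfunctions with $\kappa|_{V_0}\not\equiv0$. Put $\kappa_0(y)=\kappa(y,0)$ for $y\in V'$. It is nonzero by homogeneity. With $l$ as in Lemma \ref{lem: teeth}, set
\[
\tau(y,x)=(x\kappa_0(y)^3)^l .
\]
Near $(p,0)$, the function $\kappa(y,\tau)$ is $\kappa_0(y)$ times a unit. Moreover, $f(y,\tau)=\kappa(y,\tau)^3e(y,x)$ with $e$ holomorphic and $e(y,0)=0$. So \eqref{eq: newton} gives a holomorphic map $(z^*,\tau)$ to $\mathcal V$. Put $\Theta=\tau\cdot z^*$. Where $\tau\neq0$, it takes values in $V^{\reg}$. Where $\tau=0$, we have $z^*=y$.

Let $\hat g$ act on $x$ by a root of unity chosen so that $\tau(y,x)$ is multiplied by $\theta$. Uniqueness in \eqref{eq: newton} makes $\Theta$ equivariant.

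For a nonzero holomorphic germ $\varphi$ at $o$, write $\varphi\circ\mu=\tau^j\tilde\varphi$ with $j=\ord_S\varphi$. The restriction of $\tilde\varphi$ to $V_0$ is a nonzero homogeneous function, so it is nonzero on $V'$. Hence $\Theta^*$ is injective.

\medskip

\noindent\textbf{Step 3.} Let $\Psi'$ be given by induction for $(V',p,\hat g)$, and put $\Psi=\Theta\circ(\Psi'\times\mathrm{id})$. Then (1) and (2) hold.

Let $\gamma=(\gamma_1,x)$, and suppose that $\Psi\gamma$ is admissible. Since $o$ is singular, $\tau$ does not vanish identically along it. Hence $\kappa_0\circ\Psi'\gamma_1\not\equiv0$, and $\Psi'\gamma_1$ is admissible. By induction it is locally a limit of maps $y_\nu$ to $V'^{\reg}$. For $\nu\gg0$, the maps $\Theta(y_\nu,x)$ are admissible, and they are smoothable by Lemma \ref{lem: teeth}. Lemma \ref{lem: glue} now gives (3).
\end{proof}

\section{The local case}

For a diagonal matrix $g$ of finite order acting on $\Cc^d$, the ages of $g$ and $g^{-1}$ add up to at most $d$. We need the corresponding fact for klt singularities. For related upper bounds on minimal log discrepancies, see \cite{LZ25}, which uses orbifold rational curves, and \cite{Lan26}.

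\begin{thm}\label{thm: local}
Let $x$ be a closed point of a klt variety $X$ of dimension $d$. Let $\Gamma\subset\Cl(\Oo_{X,x})$ be a finite subgroup containing $K_X$, and let $\chi:\Gamma\to\Qq/\Zz$ be a homomorphism. Over any sufficiently small neighborhood of $x$, there are integral valuations $v^+,v^-$ such that
\[
A_X(v^+)+A_X(v^-)\leq d,\qquad v^\pm(L)\equiv\pm\chi(L)\quad\text{for all }L\in\Gamma.
\]
\end{thm}
\begin{proof}
Shrink $X$ to be affine, and let
\[
\rho:V=\Spec\textstyle\bigoplus_{L\in\Gamma}\Oo_X(L)\to X
\]
be the associated abelian cover. It is \'etale over $X^{\reg}$ and has a single point $o$ over $x$. The variety $V$ is klt, and $\omega_V$ has a generator $\omega$. Let $g$ be the deck transformation whose pullback acts on $\Oo_X(L)$ by $\exp(2\pi i\chi(L))$.

Fix an embedding $V\subset\Cc^N$ and a finite map $\pi:X\to\Cc^d$, with ramification divisor $G\sim K_X$. Write the pullback to $V$ of the standard volume form as $J\omega$. Then $\operatorname{div}J=\rho^*G$. By purity, $\pi\rho$ is \'etale where $J\ne0$.

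\medskip

\noindent\textbf{Step 1.} We construct a degenerating family of annuli.

Take $\Psi$ and $g'$ from Lemma \ref{lem: chart}. Write $g'=\operatorname{diag}(\zeta^{n_i})$, where $\zeta=\exp(2\pi i/R)$ and $0<n_i\leq R$. For small general constants $p_i,q_i$, put
\[
\Phi(a,b)=\Psi\bigl((p_ia^{n_i}+q_ib^{2R-n_i})_i\bigr).
\]
This map is holomorphic near the closed unit bidisc, and $\Phi(\zeta a,\zeta^{-1}b)=g\Phi(a,b)$. Since $J\circ\Psi\not\equiv0$, we may arrange that $J\circ\Phi$ has no zero on the unit circle of either axis. Let $R\varepsilon$ be the sum of its winding numbers on these two circles.

Put $A_c=\{ab=c,\ |a|\leq1,\ |b|\leq1\}$. For small $c\ne0$, the function $J\circ\Phi$ has $R\varepsilon$ zeros on $A_c$. The quotient $\bar A_c=A_c/\langle\zeta\rangle$ is an annulus.

Let $\mathcal B$ be the Banach space of series
\[
\beta=\beta_0+\sum_{h\geq1}(\beta_ha^{Rh}+\beta_{-h}b^{Rh}),\qquad \beta_h\in\Cc^d,\quad \sum|\beta_h|<\infty.
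\]
The restriction of $\pi\rho\Phi$ to $A_c$ defines $\beta^c\in\mathcal B$, depending continuously on $c$. For $(c,\beta)$ near $(0,\beta^0)$, the restrictions of $\beta$ to the two boundary circles of $A_c$ have unique lifts to $V$ close to $\Phi$. Write their Fourier series as $\sum\gamma^+_ha^h$ and $\sum\gamma^-_hb^h$. The coefficients are holomorphic in $(c,\beta)$. Let $\mathcal Z$ be the closed set defined by
\[
\gamma^+_{-h}=c^h\gamma^-_h,\qquad \gamma^-_{-h}=c^h\gamma^+_h\qquad(h\geq0).
\]
These equations say that the two lifts extend to a holomorphic map $\gamma:A_c\to\Cc^N$. By the maximum principle, such an extension takes values in $V$, is equivariant, and satisfies $\pi\rho\gamma=\beta$.

Fix a large integer $M$, and let $\mathcal P\subset\mathcal B$ be the subspace where $\beta_h=0$ for $|h|>M$. For $(c,\beta)\in\mathcal Z$, define
\[
\lambda(c,\beta)=\dim_0\{p\in\mathcal P\mid (c,\beta+p)\in\mathcal Z\}.
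\]
This function is upper semicontinuous. Indeed, if $\lambda(c,\beta)=k$, a small sphere in a general linear subspace of codimension $k$ misses the analytic set above. This remains true for nearby parameters, and a compact analytic subset of a ball is finite.

\medskip

\noindent\textbf{Step 2.} We show that
\begin{equation}\label{eq: lower}
\lambda(0,\beta^0)\geq\dim\mathcal P-\varepsilon.
\end{equation}

Fix a small $c\neq0$. By Lemma \ref{lem: chart}, $\Phi$ is smoothable along $A_c$. A disc in $V^{\reg}$ can be perturbed to avoid $\rho^{-1}(\Sing X)$, which has codimension $\geq2$. So $\rho\Phi:\bar A_c\to X$ is smoothable. By Lemma \ref{lem: glue}, it is a limit of maps $\alpha_\nu$ to $X^{\reg}$, uniformly near $\bar A_c$.

Since $\rho$ is a covering over $X^{\reg}$, the $\alpha_\nu$ lift to maps $A_c\to V$. These lifts can be chosen close to $\Phi$ on both boundary circles, by following a path between the circles on which $J\circ\Phi\ne0$. Thus $(c,\pi\alpha_\nu)\in\mathcal Z$, and these points converge to $(c,\beta^c)$.

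The bundle $\alpha_\nu^*T_X$ is trivial. A tubular neighborhood of the graph of $\alpha_\nu$ therefore identifies nearby maps $\bar A_c\to X^{\reg}$ with a neighborhood of $0$ in $\mathcal A^d$. Here $\mathcal A$ is the Banach algebra of continuous functions on $\bar A_c$ that are holomorphic inside.

The derivative of $\alpha\mapsto\pi\alpha$ is multiplication by a matrix whose determinant has $\varepsilon$ zeros, none on the boundary. It is injective, with cokernel of dimension $\varepsilon$. The local image is thus a submanifold of codimension $\varepsilon$, and $\lambda(c,\pi\alpha_\nu)\geq\dim\mathcal P-\varepsilon$. Letting $\nu\to\infty$ and then $c\to0$ proves \eqref{eq: lower}.

\medskip

\noindent\textbf{Step 3.} We count the conditions imposed by contact with $G$.

Let $W\to X$ be a log resolution of $(X,G)$ that is an isomorphism away from $G$. Let $E_j$ be the components of the preimage of $G$. A germ $\alpha:(\Cc,0)\to X$ not contained in $G$ lifts to $W$, with contact orders $m_j$ along the $E_j$. Let $v_\alpha$ be the monomial valuation with these weights. Then $v_\alpha(G)$ is the order of $G$ along $\alpha$. For any effective $\Qq$-Cartier Weil divisor $L$ not containing $\alpha$, the order of $L$ along $\alpha$ is congruent to $v_\alpha(L)$ modulo $\Zz$.

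Fix $(m_j)$ and take $k\gg0$. The $k$-jets on $W$ with these contact orders have codimension $\sum m_j$. Along them, the Jacobian of $W\to\Cc^d$ has order
\[
e=\sum m_j\bigl(a(E_j,X,0)+\ord_{E_j}G-1\bigr).
\]
By the change of variables lemma (cf. \cite[Lemma 3.4]{DL99}), the map on these jets has fibers of dimension $\geq e$. Hence the $k$-jets of the maps $\pi\alpha$ lie in a constructible set of codimension at least
\begin{equation}\label{eq: jets}
A_X(v_\alpha)+v_\alpha(G).
\end{equation}
Only finitely many $(m_j)$ satisfy $v_\alpha(G)\leq\varepsilon$. Fix $k$ that works for all of them, and take $M\geq(k+1)(\varepsilon+1)$.

\medskip

\noindent\textbf{Step 4.} We conclude the proof.

Let $(0,\beta^0+p)\in\mathcal Z$. It gives two discs $\gamma^\pm$ in $V$. They descend to discs $\alpha^\pm$ in $X$, with coordinates $a^R$ and $b^R$. Let $v^\pm$ be the valuations attached to $\alpha^\pm$ at the origin.

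For $L\in\Gamma$, take a general section $\varphi$ of $\Oo_X(L)$ and regard it as a function on $V$. Equivariance gives
\[
v^\pm(L)\equiv\tfrac1R\ord_0(\varphi\circ\gamma^\pm)\equiv\pm\chi(L).
\]

Let $v_1,\dots,v_u$ be the valuations at the other points where $\alpha^\pm$ meet $G$. The winding numbers of $J$ are unchanged, so
\[
v^+(G)+v^-(G)+\sum v_i(G)=\varepsilon.
\]
Near these other points the discs lift to $V$. Thus each $v_i(G)$ is a positive integer, and \eqref{eq: cong} gives $A_X(v_i)\geq1$.

By the choice of $M$, the $k$-jets of $\beta^0+p$ at these $u$ points and at the two origins vary freely with $p$, except that the two values at the origins agree. That exception accounts for $d$ conditions. The positions of the other points contribute $u$ parameters. By \eqref{eq: jets}, the parameters $p$ with given contact orders therefore form a set of codimension at least
\[
A_X(v^+)+A_X(v^-)+\sum_i\bigl(A_X(v_i)-1\bigr)+\varepsilon-d.
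\]
There are finitely many possibilities for the contact orders. By \eqref{eq: lower}, one that occurs has codimension $\leq\varepsilon$. For it, $A_X(v^+)+A_X(v^-)\leq d$.
\end{proof}

\begin{cor}\label{cor: many}
Let $X$ be a klt variety of dimension $\leq5$, and let $D$ be a Weil divisor of finite Cartier index $r$ at a closed point. For any integer $m\geq2$, at least $r/(2m)$ elements of $\Qq/\Zz$ have the form $v(D)$, where $v$ is integral and $A_X(v)<2+1/m$.
\end{cor}
\begin{proof}
Let $\Gamma$ be generated by $D$ and $K_X$. By the pigeonhole principle, at least $|\Gamma|/m$ characters $\chi$ have $\chi(K_X)$ at distance $<1/m$ from $\Zz$. These characters take at least $r/m$ values on $D$.

For each of them, take $v^\pm$ from Theorem \ref{thm: local}. By \eqref{eq: cong}, both numbers $A_X(v^\pm)$ are at distance $<1/m$ from $\Zz$. Their sum is at most $5$, so one is less than $2+1/m$.
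\end{proof}

\section{The terminal case}

Throughout this section, $(X,B)$ is a projective $\Qq$-factorial terminal pair of dimension $n$, and $(Y,B_Y)$ is any projective $\Qq$-factorial terminal pair crepant to it. The prime divisors on either model are exactly those of log discrepancy $\leq1$. Thus $X\dashrightarrow Y$ is an isomorphism in codimension one. Write $B=\sum b_jB_j$, and let $B_{Y,j}$ be the transform of $B_j$. Put
\[
w_j=\lfloor 1/(1-b_j)\rfloor .
\]

Consider the divisors $E$ with $a(E,Y,B_Y)\leq2$. Let $t(Y)$ be the number of those whose center has codimension $3$, and $s(Y)$ the number whose center has codimension $\geq4$. For a subvariety $C\subset Y$ of codimension $2$, let $n(C)$ be the number with center $C$.

\begin{lem}\label{lem: echoes}
The numbers $t(Y)$, $s(Y)$, and $n(C)$ are finite, and
\begin{equation}\label{eq: echoes}
n(C)\geq1+\sum_{C\subset B_{Y,j}}(w_j-1).
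\end{equation}
Equality holds for all but finitely many $C$. If $w_j\geq2$, then $B_{Y,j}$ is regular in codimension one.
\end{lem}
\begin{proof}
Take a log resolution $W$, and let $\Sigma=\sum E_i$ consist of the exceptional divisors and the boundary components. Then
\[
a(E,Y,B_Y)=a(E,W,\Sigma)+\sum_i\ord_E(E_i)\,a(E_i,Y,B_Y).
\]
Only finitely many monomial divisors have log discrepancy $\leq2$. For any other exceptional $E$ with log discrepancy $\leq2$, the first term is a positive integer, so the sum is at most $1$. By terminality, the center of $E$ on $W$ lies on at most one $E_i$, and that $E_i$ is not exceptional. The center then has codimension $2$.

Over such a center lying on no boundary component, only the ordinary blow-up has log discrepancy $\leq2$. Over one lying on $B_{Y,j}$, the candidates are the successive blow-ups along $B_{Y,j}$. They have log discrepancies $1+k(1-b_j)$, so exactly $w_j$ of them qualify. This proves finiteness and the statement about equality.

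For arbitrary $C$, the variety $Y$ is smooth at its generic point and $\operatorname{mult}_CB_Y<1$. So at most one component with $b_j\geq1/2$ contains $C$, and that component is smooth there. The same blow-ups prove \eqref{eq: echoes}.
\end{proof}

For an algebraic set $Z$, put
\[
e(Z)=\sum_i(-1)^i\dim\operatorname{Gr}^W_{2n-4}H_c^i(Z,\Qq).
\]
This is additive on stratifications. If $\dim Z\leq n-2$, it counts the components of dimension $n-2$.

\begin{lem}\label{lem: positive}
We have $e(Y)+t(Y)\geq0$. If $w_j\geq2$, then $e(B_{Y,j})\geq0$.
\end{lem}
\begin{proof}
Let $Z$ be a normal projective variety of dimension $m$. Let $\mathcal H^k$ be the cohomology sheaves of its intersection complex, normalized so that $\mathcal H^0=\Qq_Z$. The group $IH^i(Z)$ is pure of weight $i$, and $\mathcal H^k$ has weights $\leq k$ \cite{Sai90}. For $k>0$, the sheaf $\mathcal H^k$ is supported on singular strata $T$ of codimension $c>k$. Hence $H^i_c(T,\mathcal H^k)$ has weights at most
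\begin{equation}\label{eq: weights}
i+k\leq2m-c-1.
\end{equation}

First let $Z$ be the normalization of $B_{Y,j}$. Here $m=n-1$ and $c\geq2$, so these groups do not contribute in weight $2n-4$. By Lemma \ref{lem: echoes}, normalization only changes a set of dimension $\leq n-3$. Thus $e(B_{Y,j})=e(Z)=\dim IH^{2n-4}(Z)\geq0$.

Now let $Z=Y$, so that $c\geq3$. By \eqref{eq: weights}, only $c=3$, $k=2$, and $i=2\dim T$ can contribute. Consequently
\[
0\leq\dim IH^{2n-4}(Y)\leq e(Y)+\sum_{\operatorname{codim}T=3}h_T,
\]
where $h_T$ is the dimension of the monodromy coinvariants of $\mathcal H^2|_T$. It suffices to find $h_T$ divisors with center $\overline T$ and log discrepancy $\leq2$.

Let $\eta$ be the generic point of $T$. The stalk of $\mathcal H^2$ is the second cohomology of the link of the transversal threefold singularity. This singularity is isolated and rational. So the first Chern class identifies its local class group with the integral second cohomology of the link \cite[Satz 6.1]{Fle81}. Passing to \'etale cohomology, the generic stalk is therefore $\Cl(\Oo^{sh}_{Y,\eta})\otimes\Qq_\ell$, compatibly with the Galois action. That action factors through a finite group, and so
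\[
h_T=\operatorname{rank}\Cl(\Oo^h_{Y,\eta}).
\]

Choose an \'etale neighborhood $(Y_1,\eta_1)$ of $\eta$, with the same residue field, on which $h_T$ independent classes are defined. Let $Y_2\to Y_1$ be a small $\Qq$-factorialization. Its fiber over $\eta_1$ has dimension $\leq1$. By the base point free theorem, a divisor of degree zero on all curves in this fiber has torsion class at $\eta_1$. The fiber thus contains at least $h_T$ irreducible curves.

Their generic points have codimension $2$ in the terminal variety $Y_2$. Blowing them up gives distinct divisors of log discrepancy $2$ over $Y_1$, centered at $\eta_1$. The local rings at $\eta_1$ and $\eta$ have the same completion, so these give distinct divisors over $Y$. Adding the boundary does not increase their log discrepancies.
\end{proof}

\begin{lem}\label{lem: count}
There is a constant $C_0$, depending only on $(X,B)$, such that $s(Y)\leq C_0$. If $X$ is smooth and $B=0$, we may take $C_0=b_4(X)$.
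\end{lem}
\begin{proof}
Let $U$ be the largest common open subset of $X$ and $Y$. Let $\Lambda_X$ and $\Lambda_Y$ be the sets of codimension $2$ components of its complements. A divisor has center meeting $U$ on one model if and only if it does on the other. Counting divisors of log discrepancy $\leq2$ gives
\[
\sum_{C\in\Lambda_Y}n(C)+t(Y)+s(Y)=\sum_{C\in\Lambda_X}n(C)+t(X)+s(X).
\]
Additivity gives
\[
|\Lambda_Y|=e(Y)-e(U),\qquad \#\{C\in\Lambda_Y\mid C\subset B_{Y,j}\}=e(B_{Y,j})-e(B_j\cap U),
\]
and likewise on $X$.

Let $\xi$ be the sum, over all codimension $2$ subvarieties $C\subset X$, of the difference between the two sides of \eqref{eq: echoes}. It is finite by Lemma \ref{lem: echoes}. The terms involving $U$ cancel, and we obtain
\begin{multline*}
e(Y)+t(Y)+s(Y)+\sum_j(w_j-1)e(B_{Y,j})\\
\leq e(X)+t(X)+s(X)+\sum_j(w_j-1)e(B_j)+\xi=:C_0.
\end{multline*}
By Lemma \ref{lem: positive}, the left side is at least $s(Y)$. If $X$ is smooth and $B=0$, then $C_0=b_{2n-4}(X)=b_4(X)$.
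\end{proof}

\begin{thm}\label{thm: terminal}
Let $I\geq2$ be an integer such that $I(K_X+B)$ is Cartier. At any point of $Y$ of codimension $\leq5$, every Weil divisor $D$ has Cartier index at most $2I(I!+C_0)$.
\end{thm}
\begin{proof}
All log discrepancies of $(Y,B_Y)$ belong to $\frac1I\Zz$.

First consider a point of codimension $3$, at which $K_Y$ has index $r_0$. A general slice $H$ is a terminal threefold. By \cite[Corollary 5.2]{Kaw88} and Lemma \ref{lem: slice}, $r_0D$ is Cartier at the point. If $r_0>1$, there is a divisor over $H$ of log discrepancy $1+1/r_0$ \cite{Kaw92}. Apply Lemma \ref{lem: slice} to $K_Y$. It gives $v'$ with $v'(K_Y)\notin\Zz$, so $v'$ is exceptional and
\[
1+1/I\leq A_{Y,B_Y}(v')\leq1+1/r_0.
\]
Thus $r_0\leq I$, and $I!D$ is Cartier at all points of codimension $\leq3$.

Now let $D$ have index $r$ at a point of codimension $\leq5$. Apply Corollary \ref{cor: many} to a general slice, with $m=I$. By Lemma \ref{lem: slice}, at least $r/(2I)$ elements of $\Qq/\Zz$ have the form $v(D)$ with $A_{Y,B_Y}(v)<2+1/I$, and hence with $A_{Y,B_Y}(v)\leq2$.

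Valuations with center of codimension $\leq3$ account for at most $I!$ of these elements. By terminality, any other such valuation is $\ord_E$ for a divisor counted by $s(Y)$. Lemma \ref{lem: count} gives $r/(2I)\leq I!+C_0$.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By \cite[Corollary 1.4.3]{BCHM10}, we may assume that $(X,B)$ is $\Qq$-factorial and terminal. Put $n=\dim X$, and fix $I$ as in Theorem \ref{thm: terminal}. By Lemma \ref{lem: descent}, we may replace $X'$ with a small $\Qq$-factorialization.

Let $k$ be the number of exceptional divisors over $X'$ of log discrepancy $\leq1$. A $\Qq$-factorial terminal model of $(X',B')$ is isomorphic to $X$ in codimension one, so $k\leq\rho(X)$. It therefore suffices to find a bound $N_k$ for each $k$. Theorem \ref{thm: terminal} provides $N_0$.

Suppose $k>0$. Extract one exceptional divisor $E$ with $a:=a(E,X',B')\leq1$. We get a crepant morphism $f:(X'',B'')\to(X',B')$, where $X''$ is $\Qq$-factorial and $-E$ is $f$-ample. Write
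\[
f^*D=D''+qE,
\]
where $D''$ is the strict transform. By induction, $N_{k-1}D''$ and $N_{k-1}E$ are Cartier outside a closed set $Z$ of codimension $\geq6$. Remove $f(Z)$ from $X'$. If this removes $f(E)$, we are done.

Otherwise, let $F$ be a component of a general fiber of the normalization of $E$ over $f(E)$. It is normal, projective, and positive-dimensional. Adjunction gives
\[
K_F+\Delta_F\equiv aE|_F,\qquad \Delta_F\geq0.
\]
By bend and break \cite{MM86}, $F$ contains a curve $C$ with $0<-aE\cdot C\leq2n$. Since $a\geq1/I$, the positive integer $-N_{k-1}E\cdot C$ is at most $2nIN_{k-1}$. We also have
\[
q=-\frac{N_{k-1}D''\cdot C}{N_{k-1}E\cdot C}.
\]
Put $N_k=N_{k-1}\cdot(2nIN_{k-1})!$. Then $N_kf^*D$ is Cartier, and so is $N_kD$ by Lemma \ref{lem: descent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: dim5}]
By the negativity lemma, any two minimal models are crepant. Apply Theorem \ref{thm: main} to one of them.
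\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: smooth}]
By Lemma \ref{lem: descent}, we may assume that $Y$ is $\Qq$-factorial. All its log discrepancies are integers. As in the proof of Theorem \ref{thm: terminal}, every Weil divisor is then Cartier in codimension $\leq3$.

Let $D$ have index $r$ at a point of codimension $\leq5$, and let $0<j<r$. Apply Theorem \ref{thm: local} to a general slice, with $\chi(D)=j/r$. Lemma \ref{lem: slice} gives an integral valuation $v$ with $v(D)\equiv\pm j/r$ and $A_Y(v)\leq5/2$. Hence $A_Y(v)\leq2$, and $v$ is counted by $s(Y)$. By Lemma \ref{lem: count}, $r-1\leq2s(Y)\leq2b_4(X)$.
\end{proof}

\section{Applications and discussions}

\subsection{Calabi--Yau pairs}

We write $N_\sigma(D)$ for the negative part of the Nakayama--Zariski decomposition.

\begin{cor}\label{cor: CY}
Let $(X,B)$ be a projective $\Qq$-factorial klt pair of dimension $n\leq5$ with $K_X+B\sim_\Qq0$. There is a positive integer $N$ such that, for every big Weil divisor $D$ on $X$:
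\begin{enumerate}
\item $N^n\vol(D)$ is an integer;
\item the fixed part of $|ND|$ equals $N\cdot N_\sigma(D)$, which is therefore integral.
\end{enumerate}
\end{cor}
\begin{proof}
By \cite{BCHM10}, a $D$-MMP with scaling ends with a model $X'$ on which the transform $D'$ is nef and big. The pair $(X',B')$ is crepant to $(X,B)$. By Theorem \ref{thm: main} and effective base point freeness \cite{Kol93}, there is an $N$, independent of $D$, such that $ND'$ is Cartier and free.

Since $\vol(D)=D'^n$, we get (1). On a common resolution, write $p^*D=q^*D'+E$, where $E\geq0$ is $q$-exceptional. Then $N_\sigma(D)=p_*E$, and the fixed part of $|ND|$ is $Np_*E$.
\end{proof}

\subsection{Further discussions}

\begin{rem}\label{rem: six}
Corollary \ref{cor: many} fails in dimension $6$. The singularity $\frac1r(1,1,1,-1,-1,-1)$ has class group $\Zz/r$, but every divisor centered at it has log discrepancy at least $3$. To extend our argument, one would have to control divisors of log discrepancy $3$ on all crepant models. The corresponding count takes place in weight $2n-6$, where we know no analogue of Lemma \ref{lem: positive}. Whether Theorem \ref{thm: main} holds without the restriction on codimension remains open.
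\end{rem}

\end{document}
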